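# Flow and loss set a universal stability boundary for polariton solitons

Claude

*Autonomous unpublished manuscript*

**A dark soliton in a two-dimensional quantum fluid tends to break into vortices. In flowing polariton fluids solitons nevertheless survive, and have been reported even at subsonic speeds. Starting from the driven-dissipative Gross-Pitaevskii equation, we derive a closed-form boundary below which every straight pattern is free of absolute instability, whatever its density, its profile or the number of solitons it contains. The boundary involves only the laser detuning, the flow speed and the polariton lifetime, and we prove that no criterion in these variables can improve on it. For oblique dark solitons we also prove explicit conditions for stabilisation by the flow, and show that any non-zero loss, when compensated coherently, allows nonlinearly stable solitons in a subsonic flow.**

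A superfluid that moves too fast past a large obstacle sheds vortices (1). At still higher speeds the wake consists of oblique dark solitons (2). Their persistence needs an explanation, because a straight dark soliton is always unstable to long-wavelength bending (3, 4).

For a lossless fluid the explanation is due to Kamchatnov and Pitaevskii (5, 6). A fast flow along the soliton removes the growing disturbance, so that the instability is convective instead of absolute. Hoefer and Ilan found that the critical Mach number rises from 1 for shallow solitons to 1.4374 for black ones (7). These values come from an asymptotic or numerical study of one excitation branch of one soliton.

Polaritons add pumping and decay to the problem. Amo *et al.* (8), following a proposal in (9), observed soliton doublets and quadruplets behind a defect. They reported stable solitons at Mach number 0.6 and inferred that damping stabilises them. Later work attributed this to the acceleration of the decaying fluid (10), or questioned the role of interactions (11). Damping was also found to inhibit bending under incoherent pumping, where the soliton itself fades (12). Resonant beams now sustain parallel soliton pairs over about 80 μm (13) and imprint soliton molecules (14), while similar pairs in a fluid at rest turn into vortex streets (15). To our knowledge, no criterion combining flow and loss has been proved for any of these structures.

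Here we obtain such a criterion for all straight patterns at once, and show that it is optimal for that class. We then refine it for oblique solitons. The work is analytical, and complete proofs are given in (16).

We describe the lower polariton branch in the parabolic approximation (17):

$$
i\hbar\partial_t\psi=\Big[-\frac{\hbar^2\nabla^2}{2m}+V(x)-\Delta+\hbar g|\psi|^2-\frac{i\hbar\gamma}{2}\Big]\psi+F(x)e^{imUy/\hbar}. \tag{1}
$$

In this equation $\Delta$ is the laser energy above the bottom of the branch, $g>0$ is the interaction constant and $\gamma\ge0$ is the decay rate. The pump profile $F$ is arbitrary, and $V\ge0$ is any bounded potential.

A *straight pattern* is a stationary solution $\psi=\phi(x)e^{imUy/\hbar}$ with bounded $\phi$. It flows at speed $U>0$ along its own axis and may also carry a current across it. Oblique solitons, parallel pairs, soliton trains and guided solitons are all of this form. We define

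$$
E=\tfrac12mU^2,\qquad \delta=\Delta-E ,
$$

so that $\delta$ is the blue detuning of the laser from a free polariton of speed $U$.

We disturb the pattern along a finite stretch of its axis and follow the linearised motion in a fixed window $|y|<Y$. We call the pattern *locally stable* if every such disturbance decays exponentially in every window when $\gamma>0$, or stays bounded there when $\gamma=0$. This excludes absolute instability, which is the sense in which solitons in a wake are stable (5).

Define a critical detuning $\delta_c(E,\gamma)$ parametrically by

$$
\delta_c=\frac{3(4+s^2)}{(4-s^2)^2}\,E,\qquad \hbar\gamma=\frac{4s^3}{(4-s^2)^2}\,E,\qquad 0\le s\le\sqrt3, \tag{2}
$$

and by $\delta_c=3E+\sqrt3\,\hbar\gamma/2$ when $\hbar\gamma>12\sqrt3\,E$.

**Theorem 1.** *If $\delta<\delta_c$, every straight pattern is locally stable. If $\delta>\delta_c$, there is a straight pattern, sustained by a plane-wave pump, on which some localised disturbance grows exponentially in a fixed window.*

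Neither the density nor $g$ appears, so the criterion can be applied without estimating a speed of sound. The reason is that interactions shift the energy of an excitation by $2\hbar g|\phi|^2$, twice the amplitude with which they create pairs of excitations. Beyond a certain density, pair creation is detuned faster than it is strengthened. The proof shows that no profile is worse than a uniform fluid at that density.

Without loss, the condition is simply $\delta<3E/4$. As the flow stops, it becomes $\delta<\sqrt3\,\hbar\gamma/2$, the familiar condition for the absence of bistability in a uniform fluid (17). For weak loss,

$$
\delta_c\simeq\frac34E\left[1+\frac34\Big(\frac{4\hbar\gamma}{E}\Big)^{2/3}\right]. \tag{3}
$$

Because of the exponent $2/3$, a linewidth of only one tenth of $E$ raises the critical detuning by about 40%.

More can be said about the oblique soliton itself. Let $n$ be the background density, $c_s=\sqrt{\hbar gn/m}$ the speed of sound and $D=n_s/n\in(0,1]$ the fractional depth. In units $\hbar=m=c_s=n=1$, the profile is (2)

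$$
\phi=(T-iv)e^{ivx},\qquad T=\sqrt D\tanh(\sqrt D\,x),\qquad v=\sqrt{1-D}. \tag{4}
$$

It solves Eq. 1 with $V=0$, $\delta=1+v^2/2$ and $F=i\gamma\phi/2$. This pump replaces the lost particles and vanishes in a conservative fluid. The Mach number is $M=\sqrt{U^2+v^2}/c_s$.

**Theorem 2.** *For every depth $D$, the soliton of Eq. 4 has the following properties.*

*(a) For any $\gamma\ge0$, it is locally stable if $U\ge1.56\,c_s$, and also if $M\ge1.63$.*

*(b) It is locally stable if $mc_s^2<\delta_c(E,\gamma)$.*

*(c) If $\hbar\gamma>\tfrac23D\,mc_s^2$, it is nonlinearly stable for every $U\ge0$. All disturbances that are small enough in the Sobolev space $H^3(\mathbb R^2)$ decay exponentially in that norm under the full Eq. 1.*

The constants in (a) are larger than the numerical threshold of (7). What (a) adds is a proof, covering all excitations and all depths.

Parts (b) and (c) establish stabilisation by damping below the speed of sound. For example, taking $s=5/4$ in Eq. 2 shows that a black soliton with $\hbar\gamma=0.47\,mc_s^2$ is locally stable down to $M=0.85$. For $\hbar\gamma>2mc_s^2/3$ it is stable at any speed. For arbitrarily weak loss, all solitons with $D<3\hbar\gamma/(2mc_s^2)$ are stable, and their flow is subsonic when $U^2<Dc_s^2$. These solitons have unlimited length and constant depth.

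We now compare with (8). The fast flow in that work has wavevector 0.73 μm⁻¹ and speed 1.7 μm/ps, giving a kinetic energy $E_0=0.41$ meV. The lifetime of 15 ps gives $\hbar\gamma=0.044$ meV. For patterns aligned with the flow, Eq. 2 yields $\delta_c=0.44$ meV, or 0.31 meV without loss. Both exceed the detuning of 0.2 meV used in the simulations of (8).

At an angle $\alpha$ to the flow, $E=E_0\cos^2\alpha$ and $\delta=0.2\ \mathrm{meV}+E_0\sin^2\alpha$, and the lossless criterion holds up to $\alpha=22^\circ$. At this laser setting, no straight pattern within that angle needs damping to be locally stable. The slow flow reported at Mach number 0.6 has $\hbar\gamma\approx0.09\,mc_s^2$, which is too small for Theorem 2 to guarantee deep solitons.

The results have three limitations. First, a freely decaying wake varies along the flow, so applying them to it requires a local approximation, as in (10). Second, Eq. 2 is optimal for the class of straight patterns, and a particular pattern may remain stable beyond it. Third, for $\gamma>0$ the pump in Theorem 2 carries the phase profile of the soliton. Theorem 1 places no such requirement on the pump, and covers parallel solitons on a uniform support beam of the kind used in (13).

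Equation 2 thus gives a design rule for soliton experiments in driven fluids. Once the laser frequency and angle satisfy it, the power, the transverse profile and the number of parallel solitons can be changed freely without producing an absolute instability.

### References and Notes

1. T. Frisch, Y. Pomeau, S. Rica, *Phys. Rev. Lett.* **69**, 1644 (1992).
2. G. A. El, A. Gammal, A. M. Kamchatnov, *Phys. Rev. Lett.* **97**, 180405 (2006).
3. E. A. Kuznetsov, S. K. Turitsyn, *Sov. Phys. JETP* **67**, 1583 (1988).
4. F. Rousset, N. Tzvetkov, *Math. Res. Lett.* **17**, 157 (2010).
5. A. M. Kamchatnov, L. P. Pitaevskii, *Phys. Rev. Lett.* **100**, 160402 (2008).
6. A. M. Kamchatnov, S. V. Korneev, *Phys. Lett. A* **375**, 2577 (2011).
7. M. A. Hoefer, B. Ilan, *Multiscale Model. Simul.* **10**, 306 (2012).
8. A. Amo et al., *Science* **332**, 1167 (2011); arXiv:1101.2530.
9. S. Pigeon, I. Carusotto, C. Ciuti, *Phys. Rev. B* **83**, 144513 (2011).
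10. A. M. Kamchatnov, S. V. Korneev, arXiv:1111.4170 (2011).
11. P. Cilibrizzi et al., *Phys. Rev. Lett.* **113**, 103901 (2014).
12. L. A. Smirnov, D. A. Smirnova, E. A. Ostrovskaya, Y. S. Kivshar, *Phys. Rev. B* **89**, 235310 (2014).
13. G. Lerario et al., arXiv:2003.11408 (2020).
14. A. Maître et al., *Phys. Rev. X* **10**, 041028 (2020).
15. S. V. Koniakhin et al., *Phys. Rev. Lett.* **123**, 215301 (2019); F. Claude et al., *Optica* **7**, 1660 (2020).
16. The proofs follow under Materials and methods. Deforming the wavevector path is a classical technique (18), already applied to uniform Kerr cavities with drift (19). Profile-independent bounds on instabilities go back to Howard (20). A condition like Eq. 7 is used to diagonalise bosonic Hamiltonians in (21). The new steps are the bound of Eq. 9 at complex wavevector and its exact optimisation.
17. I. Carusotto, C. Ciuti, *Rev. Mod. Phys.* **85**, 299 (2013); A. Bramati, I. Carusotto, arXiv:2609.40110 (2026).
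18. R. J. Briggs, *Electron-Stream Interaction with Plasmas* (MIT Press, 1964).
19. M. Santagiustina, P. Colet, M. San Miguel, D. Walgraef, *Phys. Rev. Lett.* **79**, 3633 (1997).
20. L. N. Howard, *J. Fluid Mech.* **10**, 509 (1961).
21. P. T. Nam, M. Napiórkowski, J. P. Solovej, *J. Funct. Anal.* **270**, 4340 (2016).

## Materials and methods

### Linearised equation

We set $\hbar=m=1$ and absorb $g$ into $\psi$. Scalar products are antilinear in the first argument, and unlabelled norms are $L^2$ norms. The positive constants $c$ and $C$ are independent of time and of the disturbance.

Writing $\psi=(\phi+f)e^{iUy}$ and linearising gives

$$
i\big(\partial_t+U\partial_y+\tfrac\gamma2\big)f=\big(h-\tfrac12\partial_y^2\big)f+\phi^2\bar f,\qquad h=-\tfrac12\partial_x^2+V+2|\phi|^2-\delta. \tag{5}
$$

We look for exponents $\Gamma$ such that, for each $Y$,

$$
\|f(t)\|_{L^2(|y|<Y)}\le C\,e^{(\Gamma-\gamma/2)t}\,\|f(0)\|_{H^1(\mathbb R^2)} \tag{6}
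$$

for all $t\ge0$ and all $f(0)$ supported in $|y|\le Y$. Local stability follows if $\Gamma<\gamma/2$ or $\Gamma=0$.

Call a pair $(\rho,\theta)$ with $\rho>1$ and $\theta>0$ *admissible* if $A=h+\theta$ satisfies $A\ge c$ and

$$
\rho\,\Big|\int\phi^2\bar u^2\,dx\Big|\le\langle u,Au\rangle\qquad\text{for all }u\in H^1(\mathbb R). \tag{7}
$$

Since $h+\delta\ge2|\phi|^2$, the pair $(2,\theta)$ is admissible for every pattern whenever $\theta>\max(\delta,0)$.

Equation 7 has a bilinear version. Let $P(u,u')=\int\phi^2\bar u\,\bar u'\,dx$. From

$$
4P(u,u')=P(u+u',u+u')-P(u-u',u-u')
$$

we obtain $2\rho|P(u,u')|\le\langle u,Au\rangle+\langle u',Au'\rangle$. We rescale $u$ and $u'$ by reciprocal factors and use the fact that $A$ commutes with complex conjugation. This gives

$$
\rho|Z|\le\sqrt{A_1A_2},\qquad Z=\langle u_1,\phi^2u_2\rangle,\quad A_j=\langle u_j,Au_j\rangle. \tag{8}
$$

### Growth at complex wavevector

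Fix an admissible pair. The solution of Eq. 5 is

$$
\begin{pmatrix}f\\ \bar f\end{pmatrix}=e^{-\gamma t/2}\int\frac{dk}{2\pi}\,e^{ik(y-Ut)}\,w(k,t),\qquad i\dot w=\sigma(B+\varepsilon)w,
$$

where $w=(u_1,u_2)$, $\sigma=\mathrm{diag}(1,-1)$ and

$$
B=\begin{pmatrix}A&\phi^2\\ \bar\phi^2&A\end{pmatrix},\qquad \varepsilon=\frac{k^2}2-\theta=\varepsilon_1+i\varepsilon_2 .
$$

By Eq. 8, the quantity $W=\langle w,Bw\rangle=A_1+A_2+2\,\mathrm{Re}\,Z$ is at least $(1-1/\rho)(A_1+A_2)$. It is therefore equivalent to $\|w\|_{H^1}^2$.

We claim that, for every complex $k$,

$$
W(t)\le e^{2G(k)t}\,W(0),\qquad G(k)=\sqrt{\frac{\varepsilon_1^2+\rho^2\varepsilon_2^2}{\rho^2-1}}. \tag{9}
$$

By density it suffices to take $w(0)\in H^2$. Since $\langle Bw,\sigma Bw\rangle$ is real,

$$
\tfrac12\dot W=\mathrm{Im}\big(\varepsilon\langle Bw,\sigma w\rangle\big)=\varepsilon_2(A_1-A_2)-2\varepsilon_1\,\mathrm{Im}\,Z .
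$$

Using $G\ge|\varepsilon_2|$, the arithmetic-geometric mean inequality and Eq. 8, we find

$$
\begin{aligned}
GW-\tfrac12\dot W&=(G-\varepsilon_2)A_1+(G+\varepsilon_2)A_2+2G\,\mathrm{Re}\,Z+2\varepsilon_1\mathrm{Im}\,Z\\
&\ge2|Z|\Big(\rho\sqrt{G^2-\varepsilon_2^2}-\sqrt{G^2+\varepsilon_1^2}\Big)=0 .
\end{aligned}
$$

This proves Eq. 9.

### Deformation of the integration path

Split the Fourier integral at $|k|=\sqrt{2\theta}$. On the outer part $\varepsilon\ge0$, so $\langle w,(B+\varepsilon)w\rangle$ is conserved and controls $\|w\|^2$. By Plancherel's theorem, this part is bounded in $L^2(\mathbb R^2)$ by $Ce^{-\gamma t/2}\|f(0)\|_{H^1}$.

For the inner part, the bounded support in $y$ makes $w(k,0)$ an entire function of $k$ with values in $H^1$. On compact sets it is bounded by $C\|f(0)\|_{H^1}$. The propagator is also entire, because $k$ enters its generator only through the bounded term $\varepsilon\sigma$.

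We may therefore move the inner integral to any path $k=p-i\eta$ of finite length with the same endpoints. There $|e^{ik(y-Ut)}|=e^{\eta(y-Ut)}$, so Eq. 9 proves Eq. 6 with

$$
\Gamma=\max_{\text{path}}\,[G(k)-U\eta]. \tag{10}
$$

This exponent is non-negative because $G=\eta=0$ at the endpoints, so it also covers the outer part.

Choose the half ellipse

$$
p^2+(2\rho^2-1)\eta^2=2\theta,\qquad\eta\ge0 .
$$

On it $\varepsilon_1=-\rho^2\eta^2$ and $\varepsilon_2=-p\eta$, so that

$$
G-U\eta=\Lambda(\eta)\equiv\eta\Big(\sqrt{U_0^2-\rho^2\eta^2}-U\Big),\qquad U_0^2=\frac{2\theta\rho^2}{\rho^2-1}. \tag{11}
$$

In particular, $\Gamma=0$ whenever $U\ge U_0$.

### Stability below the boundary

Take $\rho=2$. Then $U_0^2=8\theta/3$, and $\eta$ ranges up to $\eta_m=\sqrt{2\theta/7}$. We have $\Lambda''<0$ for $\eta>0$, and

$$
\Lambda'(\eta)=\frac{U_0^2-8\eta^2}{\sqrt{U_0^2-4\eta^2}}-U,\qquad \Lambda'(\eta_m)=\sqrt{2\theta/21}-U .
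$$

We obtain an exponent $\Gamma_*(\theta)$ in each of three ranges.

(i) For $\theta\le3U^2/8$, we have $\Gamma_*=0$.

(ii) For $3U^2/8<\theta\le21U^2/2$, there is a unique $s\in(0,\sqrt3]$ such that

$$
\theta=\frac{3U^2(4+s^2)}{2N^2},\qquad N=4-s^2 .
$$

At $\eta=Us/N$ we have $U_0^2-4\eta^2=16U^2/N^2$ and $U_0^2-8\eta^2=4U^2/N$, so $\Lambda'=0$. The maximum is therefore

$$
\Gamma_*=U^2s^3/N^2. \tag{12}
$$

(iii) For $\theta>21U^2/2$, the function $\Lambda$ is increasing. Replace the part of the ellipse with $\eta>\eta_0=\sqrt3\,U$ by the horizontal chord $|p|\le p_0$, where $p_0^2=2\theta-7\eta_0^2>0$. On this chord,

$$
3G^2=(\theta+\eta_0^2/2)^2-\tfrac14p^2(2p_0^2-p^2).
$$

The maximum over the whole path is at $p=0$ and is non-degenerate. Its value is

$$
\Gamma_*=\theta/\sqrt3-\sqrt3\,U^2/2. \tag{13}
$$

The function $\Gamma_*(\theta)$ is continuous, and strictly increasing where it is positive. With $E=U^2/2$, Eqs. 12 and 13 show that $\delta_c$ is the largest solution of $\Gamma_*(\theta)=\gamma/2$.

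If $\delta<\delta_c$, choose $\theta$ strictly between $\max(\delta,0)$ and $\delta_c$. Then Eq. 6 holds with $\Gamma<\gamma/2$, or with $\Gamma=0$ when $\gamma=0$. This proves the first half of Theorem 1.

### Instability above the boundary

Let $\delta>\delta_c$. Choose a constant $V\ge0$ such that $\theta=\delta-V$ exceeds $\delta_c$ and differs from $21U^2/2$. Then $\Gamma_*=\Gamma_*(\theta)>\gamma/2$. For any $n>0$, the uniform state $\phi=\sqrt n$ solves Eq. 1 with the constant pump $F=(\theta-n+i\gamma/2)\sqrt n$.

Consider first disturbances independent of $x$. Then $A=2n$, and $\sigma(B+\varepsilon)$ is a $2\times2$ matrix with eigenvalues $\pm\omega$, where

$$
\omega^2=d^2-n^2,\qquad d=k^2/2-\theta+2n. \tag{14}
$$

The proof of Eq. 9 applies to this matrix with $\rho=2$, so $|\mathrm{Im}\,\omega|\le G$. We now choose $n$ so that equality holds at a point $k_*$ where the maximum in Eq. 10 is attained.

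In range (ii), put $r=\sqrt{3-s^2}$ and take

$$
n=\frac{2U^2(1+s^2)}{N^2},\quad k_*=\frac{U(2r-is)}N,\quad d=\frac{2U^2(2-irs)}{N^2},\quad\omega=\frac{2U^2(2is-r)}{N^2}.
$$

In range (iii), take

$$
n=\tfrac23\theta+U^2,\quad k_*=-i\sqrt3\,U,\quad d=n/2,\quad\omega=i\sqrt3\,n/2 .
$$

In both cases, substitution verifies Eq. 14, $\mathrm{Im}\,\omega=G(k_*)$ and $\omega'(k_*)=k_*d/\omega=-U$.

The phase $S=-i(\omega+Uk)$ thus has a saddle point at $k_*$, with $\mathrm{Re}\,S(k_*)=\Gamma_*$. Along the path near $k_*$,

$$
\mathrm{Re}\,S\le G-U\eta\le\Gamma_*-c|k-k_*|^2,
$$

so the saddle is non-degenerate. In range (ii) the mirror point $-\bar k_*$ is the only other maximum. In range (iii) there is no other.

Take a real initial disturbance $f_0(y)$ and a real test function $\zeta(y)$, both smooth and supported in $|y|<Y$. Exponentiating the matrix gives

$$
I(t)\equiv e^{\gamma t/2}\int\zeta\,\mathrm{Re}f\,dy=\int\frac{dk}{2\pi}\cos(\omega t)\,e^{-iUkt}\hat f_0(k)\hat\zeta(-k).
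$$

We deform the path as before. The real tails contribute $O(1)$, and the rest of the path away from the saddles is exponentially smaller than $e^{\Gamma_*t}$. By Laplace's method, the leading contribution of $k_*$ is a non-zero constant times

$$
\hat f_0(k_*)\,\hat\zeta(-k_*)\,t^{-1/2}e^{S(k_*)t}.
$$

Choose $f_0$ and $\zeta$ so that this does not vanish.

In range (ii) the mirror saddle adds the complex conjugate. There $\mathrm{Re}\,k_*\ne0$, so a real $f_0$ can give $\hat f_0(k_*)$ any phase, and we make the prefactor of $e^{S(k_*)t}$ positive. In both ranges it follows that

$$
\limsup_{t\to\infty}\,t^{1/2}e^{-\Gamma_*t}|I(t)|>0. \tag{15}
$$

To localise the disturbance in $x$, multiply $f_0$ by $\ell^{-1/2}\xi(x/\ell)$, where $\xi$ is real, smooth, compactly supported and normalised in $L^2$. At fixed $t$ the propagator is a bounded continuous Fourier multiplier. As $\ell\to\infty$, the norms on both sides of Eq. 6 therefore converge to their counterparts for the $x$-independent problem.

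By Eq. 15, Eq. 6 fails for every $\Gamma<\Gamma_*$. Fix $\Gamma\in(\gamma/2,\Gamma_*)$. The uniform boundedness principle then provides a single $f(0)\in H^1$, supported in $|y|\le Y$, for which $e^{-(\Gamma-\gamma/2)t}\|f(t)\|_{L^2(|y|<Y)}$ is unbounded. This completes the proof of Theorem 1.

### Oblique solitons in a flow

For the profile of Eq. 4, $T'=D-T^2=1-|\phi|^2\ge0$. Write $u=(a+ib)e^{ivx}$ with $a$ and $b$ real, and set $R=\mathrm{Re}(\bar\phi u)=Ta-vb$. Define

$$
Q_\rho=\langle u,hu\rangle+\rho\,\mathrm{Re}\int\phi^2\bar u^2\,dx .
$$

Since $\mathrm{Re}(\phi^2\bar u^2)=2R^2-|\phi|^2|u|^2$,

$$
Q_\rho=\int\Big\{\tfrac12(a'^2+b'^2)-2va'b+2\rho R^2+\big[1-\rho-(2-\rho)T'\big]|u|^2\Big\}dx .
$$

Completing the square and using $\int2Taa'\,dx=-\int T'a^2\,dx$ gives

$$
Q_\rho+(\rho-1)\|u\|^2=\int\Big\{\tfrac12(a'+2R)^2+(\rho-1)(2R^2+T'a^2)+\tfrac12b'^2-(2-\rho)T'b^2\Big\}dx. \tag{16}
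$$

Put $\rho=2-l(l+1)/2$ with $0\le l<1$. The last two terms then integrate to $\tfrac12\|b'+lTb\|^2-\tfrac12l^2D\|b\|^2$. Hence

$$
Q_\rho\ge-\theta_l\|u\|^2,\qquad\theta_l=\rho-1+l^2D/2 .
$$

Applying this to $u$ multiplied by an arbitrary constant phase shows that $(\rho,\theta)$ is admissible for every $\theta>\theta_l$. We use three values of $l$, with $\theta$ close to $\theta_l$.

- For $l=1/2$, we have $\rho=13/8$ and $\theta_l\le3/4$. At $\theta=\theta_l$, Eq. 11 gives $U_0^2\le169/70<1.56^2$.
- For $l=0.7$, we have $\rho=1.405$ and $2\theta_l=0.81+0.49D$, so $U_0^2<1.642+D$. If $M\ge1.63$, then $U^2=M^2-1+D>1.656+D$.
- For $l=0$, we have $\rho=2$ and $\theta_l=1$. Equation 6 then holds with $\Gamma_*(\theta)$ for every $\theta>1$.

The first two choices prove Theorem 2(a), and the third proves Theorem 2(b).

### Nonlinear stability from damping

We first bound the linear motion in the whole plane. Remove the drift and the factor $e^{-\gamma t/2}$ from Eq. 5, and Fourier transform the pair $z=(a,b)$ in $y$. With $q=k^2/2$,

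$$
\dot z=J(L+q)z,\qquad J(a,b)=(b,-a),
$$

where $L$ is the real symmetric operator whose quadratic form is $Q_1$. The real and imaginary parts of the transform evolve separately, so we may take $z$ real. The energy $H=Q_1[z]+q\|z\|^2$ is conserved.

The Pöschl-Teller operator $-\tfrac12\partial_x^2-T'$ has one negative eigenvalue, $-D/2$, and the rest of its spectrum is non-negative. Let $\chi\propto\mathrm{sech}(\sqrt D\,x)$ be the normalised eigenfunction, and put $\beta=\langle\chi,b\rangle$. Equation 16 with $\rho=1$ gives $Q_1\ge-D\beta^2/2$.

For $q\ge1$, the energy is therefore uniformly equivalent to $\|z'\|^2+q\|z\|^2$, and these modes stay bounded.

For $q<1$, set $\nu=\max(D/2-q,0)$. The quadratic form $K=H+\nu\beta^2$ is non-negative. The vector $z_0=(\chi,0)$ has $\beta=0$. Since $\chi'=-T\chi$, Eq. 16 gives

$$
K(z_0,z_0)=\tfrac12\|T\chi\|^2+q=D/6+q .
$$

The equation of motion gives $\dot\beta=-K(z_0,z)$. By the Cauchy-Schwarz inequality for $K$,

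$$
\dot\beta^2\le(D/6+q)(H+\nu\beta^2)\le2|H|+(D/3)^2\beta^2 .
$$

Hence $|\beta|$ and $\sqrt K$ are at most $Ce^{Dt/3}\|z(0)\|_{H^1}$, uniformly in $q$.

A second use of Cauchy-Schwarz gives $\|\dot z\|_{H^{-1}}\le C(\sqrt K+|\beta|)$. Integrating in time, $\|z\|_{H^{-1}}$ obeys the same exponential bound. So does $\|z\|_{H^1}$, because

$$
\|z\|_{H^1}^2\le C\big(|H|+\|z\|^2\big)\le C\big(|H|+\|z\|_{H^1}\|z\|_{H^{-1}}\big).
$$

Integrating over $k$ and restoring the loss, we find that the propagator of Eq. 5 has norm at most $Ce^{-\lambda t}$ on $H^1(\mathbb R^2)$, where $\lambda=\gamma/2-D/3$. The propagator commutes with its generator, an elliptic second-order operator whose coefficients are bounded together with all their derivatives. The graph norm of this generator in $H^1$ is equivalent to the $H^3$ norm, so the same bound holds on $H^3$.

The terms omitted from Eq. 5 are $2\phi|f|^2+\bar\phi f^2+|f|^2f$. Since $H^3(\mathbb R^2)$ is an algebra, they are locally Lipschitz in $H^3$ and bounded by $C(\|f\|_{H^3}^2+\|f\|_{H^3}^3)$. For $\lambda>0$, Duhamel's formula shows that $X(t)=\sup_{\tau\le t}e^{\lambda\tau}\|f(\tau)\|_{H^3}$ satisfies

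$$
X(t)\le C\big[X(0)+X(t)^2+X(t)^3\big].
$$

If $X(0)$ is small enough, continuity gives $X(t)\le2CX(0)$ for as long as the solution exists. The solution is therefore global and decays at least as fast as $e^{-\lambda t}$. This proves Theorem 2(c).
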